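\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pt}{\widetilde P_{k,m,q,\chi}}

\title{Non-vanishing and Norms of Poincar\'e Series for Almost All Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, as $kq\to\infty$, almost all Poincar\'e series of weight $k$, level $q$ and index $m\le M$ are non-zero, with no restriction on $M$. We also find the exact range in which their normalized $L^2$ norms are typically close to $1$. This range, previously known to reach a fixed power of $kq$, ends at $M=\exp((kq)^{2+o(1)})$. Beyond it the norms are typically close to $0$, and across the transition they are given by an explicit function of the number of prime factors of $m$.
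\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\ge3$ and $q\ge1$ be integers, and let $\chi$ be a Dirichlet character modulo $q$ with $\chi(-1)=(-1)^k$. For $m\ge1$, the $m$-th Poincar\'e series attached to the cusp $i\infty$ of $\Gamma_0(q)$ is the cusp form
\[
P_{k,m,q,\chi}(z)=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma_0(q)}
\overline\chi(d)\,(cz+d)^{-k}e^{2\pi i m\gamma z},
\]
where $\Gamma_\infty$ is the stabilizer of $i\infty$. The basic theory can be found in \cite[\S3]{Iw1}.

It is an old problem to decide which of these series are identically zero. For $k=12$ and $q=1$, the statement that none of them is zero is Lehmer's conjecture \cite{Le}. For $q=1$ and large even $k$, Rankin \cite{Ran} proved non-vanishing for $m\le k^{2-o(1)}$. His result was generalized and refined by Mozzochi \cite{Mo}, Kimmel \cite{Ki}, and Andersen, Donahey and Ellingford \cite{ADE}, in ranges that are at most quadratic in $k$. Very recently, Jiang and Zhang \cite{JZ} used congruences to treat, in level one, every $m$ whose odd part is at most $\exp(k/50)$.

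The problem was studied on average by Das and Ganguly \cite{DG}, and then by Carmichael and Kimmel \cite{CK}, who also obtained the size of the Petersson norm. Put
\[
\Pt=\Big(\frac{(4\pi m)^{k-1}}{\Gamma(k-1)}\Big)^{1/2}P_{k,m,q,\chi},
\qquad
\|h\|_2^2=\int_{\Gamma_0(q)\backslash\mathbb H}|h(z)|^2y^k\,\frac{\mathrm dx\,\mathrm dy}{y^2}.
\]
The theorem of Carmichael and Kimmel on the index average \cite[Theorem 1.2]{CK} says that, for small $\epsilon>0$, one has $|\|\Pt\|_2^2-1|\le k^{-\epsilon}$ for all but $O_\epsilon(M^{1-\epsilon})$ integers $m\in(M,2M)$, provided that
\begin{equation}\label{eq:CK}
q\le k^{100}\qquad\text{and}\qquad M\le k^{5/2-500\epsilon}q^2/q_\square .
\end{equation}
Here $q_\square$ is the largest square dividing $q$.

In this paper we treat the index average for every $M$, uniformly in the weight, level and character. Our first theorem shows that no hypothesis like \eqref{eq:CK} is needed for non-vanishing.

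\begin{theorem}\label{thm:nonvanishing}
There is an absolute constant $\delta>0$ such that, for all $k,q,\chi$ as above and all $M\ge1$,
\[
\#\{m\le M: P_{k,m,q,\chi}\equiv0\}\ll M(kq)^{-\delta}.
\]
\end{theorem}

\begin{remark}
For arbitrarily large $M$, non-vanishing was previously known for a positive proportion of indices \cite[Theorem 4.1]{DG}.

If $P_{k,m,q,\chi}\equiv0$, then $P_{k,mb,q,\chi}\equiv0$ whenever $(b,mq)=1$, by \eqref{eq:spectral} below. So for fixed $k$ and $q$, a bound $o(M)$ is equivalent to there being no vanishing at all, which for $k=12$ and $q=1$ is Lehmer's conjecture.

Moreover, a saving of a power of $kq$ is the most that holds in this generality. Take $k=4$, $q=2^j\ge8$ and $\chi$ trivial. Since $S_4(\Gamma_0(4))=0$, every newform of level dividing $q$ has level at least $8$, and its coefficients are supported on odd integers. Hence $P_{4,m,q,\chi}\equiv0$ whenever $q/4$ divides $m$.
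\end{remark}

The asymptotic formula for the norm, on the other hand, does not hold for all $M$. The next theorem locates the point at which it fails.

\begin{theorem}\label{thm:threshold}
There is an absolute constant $\delta>0$ with the following property. Let $0<\epsilon\le1$ and put $\eta=(kq)^{-\delta\epsilon^2}$.
\begin{enumerate}[label=(\roman*)]
\item If $1\le M\le\exp((kq)^{2-\epsilon})$, then
\[
\#\Big\{m\le M:\big|\|\Pt\|_2^2-1\big|>\eta\Big\}\ll_\epsilon\eta M.
\]
\item If $M\ge\exp((kq)^{2+\epsilon})$, then
\[
\#\Big\{m\le M:\|\Pt\|_2^2>\eta\Big\}\ll_\epsilon\eta M.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains \cite[Theorem 1.2]{CK}, since in the range \eqref{eq:CK} a power of $kq$ dominates a power of $M$. It removes the condition $q\le k^{100}$ and replaces the polynomial range of $M$ by an exponential one. By part (ii), the exponent $2$ is best possible.

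Carmichael and Kimmel also prove the norm asymptotic for almost all $k\in(K,2K)$ when the index is prescribed \cite[Theorem 1.1]{CK}; in level one their range is $m\le K^{3-\epsilon}$. Summing Theorem \ref{thm:threshold} over $k$ shows that their conclusion holds for almost all $m\le M$ if $M\le\exp((Kq)^{2-\epsilon})$, and fails for almost all $m\le M$ if $M\ge\exp((Kq)^{2+\epsilon})$. We obtain nothing new for a prescribed $m$.
\end{remark}

Our last theorem describes the transition. Let $q'$ be the conductor of $\chi$. Let $t$ be the number of odd primes $p$ such that either $p^2\mid q$ and $p\mid q/q'$, or $p\,\|\,q$ and the $p$-component of $\chi$ is the Legendre symbol. Put
\[
N=2^{-t}kq,\qquad \sigma=\Big(\frac{\pi^2}{3}-\frac{11}{4}\Big)^{1/2},\qquad
\Psi_N(r)=\Phi\Big(\frac{2\log N-r}{2\sigma\sqrt{2\log N}}\Big),
\]
where $\Phi$ is the standard normal distribution function. For example, $N=kq$ if $q$ is square-free and $\chi$ is trivial. Write $\omega(m)$ for the number of distinct prime factors of $m$.

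\begin{theorem}\label{thm:profile}
For all $k,q,\chi$ as above and all $M\ge1$,
\[
\frac1M\sum_{m\le M}\min\Big(1,\big|\|\Pt\|_2^2-\Psi_N(\omega(m))\big|\Big)\ll(\log kq)^{-1/4}.
\]
\end{theorem}

\begin{remark}
Let $kq\to\infty$, let $M\ge3$, and put $\xi=(2\log N-\log\log M)/\sqrt{2\log N}$. By Theorem \ref{thm:profile} and the Erd\H os--Kac theorem, $\|\Pt\|_2^2=1+o(1)$ for almost all $m\le M$ \emph{if and only if} $\xi\to+\infty$. If $\xi$ tends to a finite limit $\xi_0$, then $\|\Pt\|_2^2$ converges in distribution to $\Phi((\xi_0-G)/(2\sigma))$, where $G$ is a standard Gaussian.
\end{remark}

Whereas \cite{CK} works with Kloosterman sums and Bessel functions, we work on the spectral side, where $\|\Pt\|_2^2$ is a weighted average of $|\lambda_f(m)|^2$ over about $N$ essentially different newforms $f$. When $\log M$ is at most a small power of $kq$, we use a large sieve for symmetric squares. For long sums this is proved by the method of Duke and Kowalski \cite{DK}, and we pass to short sums by raising to a high power, a device due to Linnik that is also used in \cite{DK}.

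For larger $M$, the Kubilius model \cite[Chapter 3]{El} and Thorner's effective joint Sato--Tate theorem \cite{Th} turn the norm into an average of $N$ random products, each with $\omega(m)$ factors. Such averages undergo the freezing transition of Derrida's random energy model \cite{De}; see \cite{BBM} for sums of independent terms. The mean of one product comes from values near $e^{\omega(m)/2}$, and $N$ samples see these values only if $\omega(m)<2\log N$. We prove this by the usual truncated second moment argument, for which approximate pairwise independence is enough. For a single fixed form, the gap between the mean and the typical size of $|\lambda_f(m)|^2$ was studied by Luca, Radziwi{\l}{\l} and Shparlinski \cite{LRS}.

\section{Preliminaries}

\subsection{Notation}
Throughout we write
\[
Q=kq,\qquad \LL=\log Q,\qquad Z(m)=\|\Pt\|_2^2,\qquad |x|_*=\min(1,|x|).
\]
Note that $|x+x'|_*\le|x|_*+|x'|_*$. The divisor function is $\tau$, the M\"obius function is $\mu$, and $\one\{\cdot\}$ is an indicator function. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if they all exceed $y$. We write $a\mid q^\infty$ if every prime factor of $a$ divides $q$. By Rankin's trick,
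\begin{equation}\label{eq:rankin}
\#\{a\le Q:a\mid q^\infty\}\ll_\epsilon Q^\epsilon,\qquad
\sum_{a\mid q^\infty,\ a>x}\frac1a\ll_\epsilon q^\epsilon x^{-1/2}.
\end{equation}

Implied constants are absolute unless a subscript indicates otherwise. Some are ineffective, because Siegel's theorem is used for CM forms. The theorems are trivial for bounded $Q$, so we always assume that $Q$ is large, in terms of $\epsilon$ where that appears. Since $2^t\le\tau(q)$, we have $\log N=(1+o(1))\LL$.

\subsection{Newforms}
Let $\HH$ be the set of normalized newforms $f$ of weight $k$ and level $q_f\mid q$ whose character induces $\chi$. Their Hecke eigenvalues are scaled so that Deligne's bound reads $|\lambda_f(n)|\le\tau(n)$. The space $S_k(q,\chi)$ is the orthogonal sum of the spaces
\[
\mathcal V_f=\operatorname{span}\{f(\ell z):\ell\mid q/q_f\},\qquad d_f:=\dim\mathcal V_f=\tau(q/q_f).
\]
Let $\HH^*\subset\HH$ consist of the forms without complex multiplication. For $f,g\in\HH^*$, write $f\sim g$ if $g$ is the newform attached to a character twist of $f$. Let $\FF\subset\HH^*$ be a set of representatives for this relation.

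\begin{lemma}\label{lem:family}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sum_{f\in\HH}d_f^2\ll Q\LL$.
\item $\sum_{f\in\HH\setminus\HH^*}d_f\ll_\epsilon q^{1/2+\epsilon}$.
\item Each class of $\sim$ has between $2^t$ and $2^{t+2}$ elements, so that $|\FF|\ll N\LL$. If $f\sim g$ and $(b,q)=1$, then $|\lambda_f(b)|=|\lambda_g(b)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the valence formula, $\HH$ contains $O(Q\ell^{-1}\log\LL)$ forms of level $q/\ell$. The claim follows since $\sum_{\ell\mid q}\tau(\ell)^2/\ell\ll(\log\LL)^4$.

(ii) A CM form $f$ comes from a Hecke character of an imaginary quadratic field, see \cite[\S\S3--4]{Ri}. If the field has discriminant $-D$ and the character has conductor $\mathfrak f$, then $D\,\mathrm N\mathfrak f=q_f$. There are $O_\epsilon(q^\epsilon)$ choices of $(D,\mathfrak f)$. On principal ideals the character is $(\alpha)\mapsto\vartheta(\alpha)\alpha^{k-1}$, where $\vartheta$ is a character modulo $\mathfrak f$ whose restriction to $\mathbb Z$ is determined by $\chi$ and $D$. The least positive integer $n$ in $\mathfrak f$ is at least $(\mathrm N\mathfrak f)^{1/2}$, so there are at most $\mathrm N\mathfrak f/\varphi(n)\ll_\epsilon q^\epsilon(\mathrm N\mathfrak f)^{1/2}$ choices of $\vartheta$. The number of extensions of each to all ideals is at most the class number, which is $O_\epsilon(D^{1/2+\epsilon})$. Finally, $d_f\ll_\epsilon q^\epsilon$.

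(iii) Let $f\in\HH^*$ have local components $\pi_p$. Distinct primitive characters $\psi=\prod_p\psi_p$ give distinct twists of $f$. The twist lies in $\HH$ exactly when $\psi^2=1$ and, for every $p$, the conductor of $\pi_p\otimes\psi_p$ divides $q$. If $p\nmid q$ this forces $\psi_p=1$, which gives the last assertion. The choice $\psi_p=1$ is always allowed, and there are four real characters $\psi_2$.

Now let $p\mid q$ be odd and let $\psi_p$ be the Legendre symbol. Suppose that $p^j\,\|\,q$ and $p^i\,\|\,q'$. If $j\ge2$ and $i<j$, the twist has conductor exponent at most $\max(j,i+1,2)=j$ by \cite[Theorem 7.4]{Iw1}. In the other cases we use the description of $\pi_p$ in \cite[Proposition 2.8]{LW}. If $j=1$ and $i=0$, then $\pi_p$ is unramified or an unramified twist of the Steinberg representation, and the twist has exponent $2>j$. If $i=j$, then $\pi_p$ is a principal series induced from one unramified character and one character of conductor $p^j$. The twist then has exponent $1$ if $\chi_p=\psi_p$, and $j+1$ otherwise. So the Legendre symbol is allowed at exactly $t$ odd primes.
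\end{proof}

\subsection{Spectral weights}
Write cusp forms as $h(z)=\sum_n\rho_h(n)n^{(k-1)/2}e^{2\pi inz}$, and put
\[
w_f(m)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_h|\rho_h(m)|^2,
\]
where $h$ runs over an orthonormal basis of $\mathcal V_f$. Expanding $P_{k,m,q,\chi}$ in the union of these bases by \cite[Theorem 3.3]{Iw1}, and using the multiplicativity of $\lambda_f$, we get
\begin{equation}\label{eq:spectral}
Z(m)=\sum_{f\in\HH}w_f(m),\qquad w_f(ab)=w_f(a)|\lambda_f(b)|^2\quad\text{if }(b,aq)=1.
\end{equation}
For $f\in\FF$ let $W_f=\sum_{g\sim f}w_g$. By Lemma \ref{lem:family}(iii), the contribution $Z^*$ of the non-CM forms satisfies
\begin{equation}\label{eq:Zstar}
Z^*(ab):=\sum_{f\in\HH^*}w_f(ab)=\sum_{f\in\FF}W_f(a)|\lambda_f(b)|^2\quad\text{if }(b,aq)=1.
\end{equation}

\begin{lemma}\label{lem:weights}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If $m\le Q/26$, then $Z(m)=1+O((m/Q)^2)$.
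\item Let $a\mid q^\infty$. Then $w_f(a)\ll a\,d_f\LL^2/Q$ for $f\in\HH^*$, and $w_f(a)\ll_\epsilon aQ^{-1+\epsilon}$ for all $f\in\HH$.
\item For all $M\ge1$ we have $\sum_{m\le M}(Z(m)-Z^*(m))\ll MQ^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Petersson's formula \cite[Corollary 3.4]{Iw1}, the trivial bound for Kloosterman sums, and the inequality $|J_\nu(x)|\le(x/2)^\nu/\nu!\le(ex/2\nu)^\nu$. Since $k\ge3$, these give
\[
|Z(m)-1|\le2\pi\sum_{c\ge1}\Big|J_{k-1}\Big(\frac{4\pi m}{cq}\Big)\Big|\le2\pi\sum_{c\ge1}\Big(\frac{26m}{cQ}\Big)^{k-1}\ll\Big(\frac mQ\Big)^2.
\]

(ii) Let a superscript $(q)$ denote the removal of the Euler factors at primes dividing $q$. By \eqref{eq:spectral},
\[
\sum_{m\ge1}\frac{w_f(m)}{m^s}=\frac{\zeta^{(q)}(s)L^{(q)}(s,\Ad f)}{\zeta^{(q)}(2s)}\sum_{a\mid q^\infty}\frac{w_f(a)}{a^s}\qquad(s>1).
\]
By Rankin--Selberg unfolding, the residue of the left side at $s=1$ is $12d_f/((k-1)[\mathrm{SL}_2(\mathbb Z):\Gamma_0(q)])$. Letting $s\to1^+$, we obtain
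\[
\sum_{a\mid q^\infty}\frac{w_f(a)}a=\frac{2\pi^2d_f}{(k-1)q\,L^{(q)}(1,\Ad f)}.
\]
The removed Euler factors cost at most $\prod_{p\mid q}(1-1/p)^{-3}\ll(\log\LL)^3$. By \cite{HL} and its appendix, $L(1,\Ad f)\gg_\epsilon Q^{-\epsilon}$ for all $f\in\HH$, and $L(1,\Ad f)\gg1/\LL$ for $f\in\HH^*$. Both claims now follow by positivity.

(iii) By Lemma \ref{lem:family}(ii), it suffices to show that $\sum_{m\le M}w_f(m)\ll_\epsilon d_fMQ^{-1+\epsilon}$. For $M\le Q$ this follows from part (ii), \eqref{eq:spectral}, \eqref{eq:rankin} and Deligne's bound. For $M>Q$, put $y_0=(k-1)/(8\pi M)$. The region $0<x<1$, $y>y_0$ covers $\Gamma_0(q)\backslash\mathbb H$ at most $O(1+1/(qy_0))=O(M/Q)$ times, by \cite[Lemma 2.10]{Iw2}. So if $\|h\|_2=1$, Parseval's identity gives
\[
\sum_{m\ge1}\frac{|\rho_h(m)|^2}{(4\pi)^{k-1}}\int_{4\pi my_0}^\infty e^{-v}v^{k-2}\,\mathrm dv
=\int_{y_0}^\infty\!\!\int_0^1|h(z)|^2y^{k-2}\,\mathrm dx\,\mathrm dy\ll\frac MQ.
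\]
For $m\le M$ we have $4\pi my_0\le(k-1)/2$, so the integral on the left is $\gg\Gamma(k-1)$. Summing over a basis of $\mathcal V_f$ completes the proof.
\end{proof}

\subsection{The Sato--Tate law}
Put $Y_f(p)=|\lambda_f(p)|^2\in[0,4]$. Let $\mu_{\rm ST}$ be the measure $\frac2\pi\sqrt{1-v^2}\,\mathrm dv$ on $[-1,1]$, and for a function $F$ on $[0,4]$ put $\MM(F)=\int F(4v^2)\,\mathrm d\mu_{\rm ST}(v)$. A beta integral gives
\[
\phi(s):=\MM(Y^s)=\frac{\Gamma(2s+1)}{\Gamma(s+1)\Gamma(s+2)},
\]
and logarithmic differentiation then shows that
\begin{equation}\label{eq:phi}
\phi(1)=1,\qquad\phi'(1)=\MM(Y\log Y)=\tfrac12,\qquad\phi''(1)=\MM(Y\log^2Y)=\sigma^2+\tfrac14.
\end{equation}

We use the following case of a theorem of Thorner \cite[Theorem 2.1]{Th}, which rests on the work of Newton and Thorne \cite{NT}. Let $f,g\in\FF$ be distinct, let $\zeta$ be a root of unity such that $\zeta^2$ is a value of $\chi$, and let $I,I'\subset[-1,1]$ be closed intervals. Consider the unramified primes $p\le x$ at which the common nebentypus takes the value $\zeta^2$. The proportion of them with $\lambda_f(p)/(2\zeta)\in I$ and $\lambda_g(p)/(2\zeta)\in I'$ is
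\begin{equation}\label{eq:thorner}
\mu_{\rm ST}(I)\mu_{\rm ST}(I')+O\Big(\frac{(\log(Q\log x))^{1/2}}{(\log x)^{1/4}}\Big).
\end{equation}
The analogous statement holds for a single form and a single interval.

\begin{lemma}\label{lem:ST}
Let $f,g\in\FF$ be distinct. Let $F,G$ be absolutely continuous functions on $[0,4]$ whose sup norms and total variations are $O(1)$. Let $E(p)$ be one of
\[
F(Y_f(p))G(Y_g(p))-\MM(F)\MM(G),\qquad F(Y_f(p))-\MM(F),\qquad\one\{\lambda_f(p)=0\}.
\]
Then for $x_2\ge x_1\ge\exp(\LL^{20})$,
\[
\sum_{x_1<p\le x_2}E(p)\ll\frac{x_2}{(\log x_2)^{6/5}},\qquad\sum_{x_1<p\le x_2}\frac{E(p)}p\ll\frac1{(\log x_1)^{1/5}}.
\]
\end{lemma}

\begin{proof}
For $x\ge\exp(\LL^{20})$ the error in \eqref{eq:thorner} is $O((\log x)^{-1/5})$. Take intervals symmetric about $0$, clear denominators, and sum over the values of $\chi$. This proves the first bound when $F$ and $G$ are replaced by functions $\one\{Y\le u\}$, uniformly in $u\in[0,4]$. The case $u=0$ covers the third choice of $E$. The other two follow on writing $F(Y)=F(4)-\int_0^4F'(u)\one\{Y\le u\}\,\mathrm du$, and likewise for $G$. Partial summation gives the second bound.
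\end{proof}

\section{Reduction to Mean Value Estimates}\label{sec:reduction}

Here we state three propositions and deduce the theorems from them. The first, proved in Section \ref{sec:small}, is non-trivial when $\log M$ is at most a small power of $Q$.

\begin{proposition}\label{prop:small}
There is an absolute constant $0<\delta_0\le1/20$ such that, for all $M\ge1$,
\[
\sum_{m\le M}|Z^*(m)-1|_*\ll MQ^{-\delta_0}(\log2M)^5.
\]
\end{proposition}

Put $\kappa=\delta_0/13$. From now on $H$ and $y$ are parameters with
\begin{equation}\label{eq:H}
\exp(\LL^{1/4})\le H\le Q^\kappa,\qquad y=e^H.
\end{equation}
Thus $H$ exceeds any fixed power of $\LL$. In particular $y>q$, and Lemma \ref{lem:ST} applies for $x_1\ge y$. Proposition \ref{prop:small} and partial summation give
\begin{equation}\label{eq:logavg}
\sum_{a\le\exp(H^2)}\frac{|Z^*(a)-1|_*}a\ll Q^{-\delta_0}H^{12}\le\frac1H.
\end{equation}

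\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}, assuming Proposition \ref{prop:small}]
Take $H=Q^\kappa$, and write each $m\le M$ as $m=ab$, where $a$ is $y$-smooth and $b$ is $y$-rough. We have
\[
\sum_{m\le M}\log a\le M\sum_{p\le y}\frac{\log p}{p-1}\ll MH,
\]
so only $O(M/H)$ integers $m\le M$ have $a>\exp(H^2)$. By \eqref{eq:logavg}, only $O(M/H)$ of the others have $Z^*(a)=0$.

For each $y$-smooth $a$ with $Z^*(a)\ne0$, choose $f\in\FF$ with $W_f(a)>0$. If $P_{k,ab,q,\chi}\equiv0$, then $\lambda_f(b)=0$ by \eqref{eq:Zstar}. So for some $p>y$, either $p^2\mid b$, or $p\mid b$ and $\lambda_f(p)=0$. By the upper bound sieve, there are $O(1+x/H)$ $y$-rough integers up to $x$. Hence the number of $y$-rough $b\le x$ with $\lambda_f(b)=0$ is
\[
\ll\sum_{p>y}\frac x{p^2}+\sum_{\substack{y<p\le x\\\lambda_f(p)=0}}\Big(1+\frac x{pH}\Big)\ll\frac x{H^{6/5}},
\]
by Lemma \ref{lem:ST}. Take $x=M/a$ and sum over $a$. The sum of $1/a$ over all $y$-smooth $a$ is $O(H)$, so the total is $O(MH^{-1/5})$. This proves the theorem with $\delta=\kappa/5$.
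\end{proof}

For the other two theorems we need a random model. Suppose that $M\ge\exp(H^2)$, and put
\begin{equation}\label{eq:params}
z=M^{1/\LL},\qquad T=NH^{-32},\qquad\Lambda=\sum_{y<p\le z}\frac1p=\log\log M-\log(H\LL)+O(1).
\end{equation}
Note that $z>y$. Let $R,p_1,p_2,\dots$ be independent random variables, where $R$ is Poisson with mean $\Lambda$, and each $p_i$ equals the prime $p\in(y,z]$ with probability $1/(p\Lambda)$. For $f\in\FF$ put
\[
X_f=\prod_{i\le R}Y_f(p_i).
\]
For any function $F$ on the primes, $\EE\prod_{i\le R}F(p_i)=\exp(\sum_{y<p\le z}(F(p)-1)/p)$. So Lemma \ref{lem:ST} shows that, for $\frac12\le s\le\frac32$ and distinct $f,g\in\FF$,
\begin{equation}\label{eq:moments}
\EE X_f^s=e^{\Lambda(\phi(s)-1)}\big(1+O(H^{-1/5})\big),\qquad\EE X_fX_g=1+O(H^{-1/5}).
\end{equation}
We call a vector $c=(c_f)_{f\in\FF}$ of non-negative numbers \emph{flat} if
\begin{equation}\label{eq:flat}
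\Big|\sum_fc_f-1\Big|\le H^{-1/2}\qquad\text{and}\qquad\sum_fc_f^2\le\frac{H^{31}}N=\frac1{HT}.
\end{equation}
Given $c$, we split $\sum_fc_fX_f$ into the two parts
\[
U=\sum_fc_fX_f\one\{X_f\le T\},\qquad V=\sum_fc_fX_f\one\{X_f>T\}.
\]
If $c$ is flat, then \eqref{eq:moments} with $s=1$ gives
\begin{equation}\label{eq:diagonal}
\EE(U+V)=1+O(H^{-1/5}),\qquad\EE\sum_fc_f^2X_f^2\one\{X_f\le T\}\ll T\sum_fc_f^2\le\frac1H.
\end{equation}

Let $\omega_{y,z}(m)$ be the number of primes in $(y,z]$ dividing $m$. The next proposition, proved in Section \ref{sec:large}, transfers the problem to the model.

\begin{proposition}\label{prop:transfer}
Let $H$ satisfy \eqref{eq:H}, let $M\ge\exp(H^2)$, and let $\Psi:\mathbb Z_{\ge0}\to[0,1]$ be any function. Then
\[
\frac1M\sum_{m\le M}\big|Z(m)-\Psi(\omega_{y,z}(m))\big|_*\ll H^{-1/20}+\sup_{c\ \mathrm{flat}}\EE\big(|U-\Psi(R)|_*+|V|_*\big).
\]
\end{proposition}

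The model itself is analyzed in Section \ref{sec:model}, with the following outcome.

\begin{proposition}\label{prop:model}
There is an absolute constant $\delta_1>0$ such that the following hold, uniformly for flat $c$ and $M\ge\exp(H^2)$. Let $0<\epsilon\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $H=Q^{\kappa\epsilon}$ and $\log M\le Q^{2-\epsilon}$, then $\EE(|U-1|+V)\ll_\epsilon Q^{-\delta_1\epsilon^2}$.
\item If $H=Q^{\kappa\epsilon}$ and $\log M\ge Q^{2+\epsilon}$, then $\EE|U+V|_*\ll_\epsilon Q^{-\delta_1\epsilon^2}$.
\item If $H=\exp(\LL^{1/4})$ and $Q\le\log M\le Q^3$, then $\EE(|U-\Psi_N(R)|_*+|V|_*)\ll\LL^{-1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:threshold}, assuming Propositions \ref{prop:small}--\ref{prop:model}]
Take $H=Q^{\kappa\epsilon}$ and $2\delta=\min(\delta_1,\kappa/20)$. We claim that
\begin{equation}\label{eq:means}
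\begin{aligned}
\frac1M\sum_{m\le M}|Z(m)-1|_*&\ll_\epsilon Q^{-2\delta\epsilon^2}&&\text{if }\log M\le Q^{2-\epsilon},\\
\frac1M\sum_{m\le M}|Z(m)|_*&\ll_\epsilon Q^{-2\delta\epsilon^2}&&\text{if }\log M\ge Q^{2+\epsilon}.
\end{aligned}
\end{equation}
If $\log M<H^2$, we are in the first case, and Proposition \ref{prop:small} with Lemma \ref{lem:weights}(iii) gives the bound $O(Q^{-3\kappa})$. Otherwise we apply Proposition \ref{prop:transfer} with $\Psi=1$ or $\Psi=0$, followed by part (i) or (ii) of Proposition \ref{prop:model}. This proves \eqref{eq:means}, and the theorem follows by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}, assuming Propositions \ref{prop:small}--\ref{prop:model}]
If $\log M\le Q$, the Tur\'an--Kubilius inequality shows that $\omega(m)\le\frac32\LL$ for all but $O(M/\LL)$ integers $m\le M$. For these $m$ we have $\Psi_N(\omega(m))=1+O(1/\LL)$. Similarly, if $\log M\ge Q^3$, then all but $O(M/\LL)$ integers $m\le M$ satisfy $\omega(m)\ge\frac52\LL$, and so $\Psi_N(\omega(m))\ll1/\LL$. In both cases the theorem follows from \eqref{eq:means} with $\epsilon=1$.

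In the remaining range take $H=\exp(\LL^{1/4})$. Propositions \ref{prop:transfer} and \ref{prop:model}(iii) give the theorem with $\omega_{y,z}$ in place of $\omega$. The mean of $\omega(m)-\omega_{y,z}(m)$ over $m\le M$ is at most
\[
\sum_{p\le y}\frac1p+\sum_{z<p\le M}\frac1p\ll\log H+\log\LL\ll\LL^{1/4}.
\]
Since $\Psi_N'\ll\LL^{-1/2}$, passing from $\omega_{y,z}$ to $\omega$ costs $O(\LL^{-1/4})$.
\end{proof}

\section{Small Indices: Proof of Proposition \ref{prop:small}}\label{sec:small}

For $f\in\HH$ put $\nu_f(d)=\overline\chi(d)\lambda_f(d^2)$. This is a real multiplicative function, supported on integers coprime to $q$, with $|\nu_f(d)|\le\tau(d^2)$. For $b,d,d'$ coprime to $q$, the Hecke relations give
\begin{equation}\label{eq:hecke}
|\lambda_f(b)|^2=\sum_{d\mid b}\nu_f(d),\qquad\nu_f(d)\nu_f(d')=\sum_{\ell\mid(d,d')^2}\nu_f(dd'/\ell).
\end{equation}
Let $\Delta(D)$ be the square of the operator norm of the matrix $(\nu_f(d))_{f\in\HH^*,\,d\le D}$. By duality, it is the best constant in each of the inequalities
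\[
\sum_{d\le D}\Big|\sum_{f\in\HH^*}\gamma_f\nu_f(d)\Big|^2\le\Delta(D)\|\gamma\|^2,\qquad
\sum_{f\in\HH^*}\Big|\sum_{d\le D}\alpha_d\nu_f(d)\Big|^2\le\Delta(D)\|\alpha\|^2,
\]
where $\|\cdot\|$ is the $\ell^2$ norm. The trivial bound for $\Delta(D)$ is about $QD$, and we need to save a power of $Q$ for all $D\ge Q^{1/2}$. We start with long sums, following \cite{DK}.

\begin{lemma}\label{lem:long}
There is an absolute integer $A\ge3$ such that $\Delta(D)\ll2^tD(\log D)^8$ for $D\ge Q^A$.
\end{lemma}

\begin{proof}
For $f,g\in\HH^*$ put $S(f,g)=\sum_d\nu_f(d)\nu_g(d)e^{-d/D}$. Inserting the weight $e^{-d/D}$ and opening the square, we see that $\Delta(D)\ll\max_f\sum_g|S(f,g)|$. There are at most $2^{t+2}$ forms $g\sim f$. For these, Deligne's bound gives $S(f,g)\ll D(\log D)^8$.

If $g\not\sim f$, then $\Ad f$ and $\Ad g$ are self-dual cuspidal representations of $\mathrm{GL}_3$ by \cite{GJ}, and they are not isomorphic by \cite[Theorem 4.1.2]{Ram}. So $L(s,\Ad f\times\Ad g)$ is entire, with analytic conductor $Q^{O(1)}$; see \cite[\S3.2]{Th} for these standard facts. The convexity bound shows that it is $\ll(Q|s|)^{O(1)}$ for $\frac34\le\operatorname{Re}s\le3$. We have
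\[
\sum_d\nu_f(d)\nu_g(d)d^{-s}=L(s,\Ad f\times\Ad g)\prod_pG_p(s),
\]
where, for $\operatorname{Re}s\ge\frac34$, the factors $G_p$ are holomorphic, $G_p(s)=1+O(p^{-3/2})$ if $p\nmid q$, and $|G_p(s)|\le(1+p)^9$ if $p\mid q$. Mellin inversion and a shift of contour to $\operatorname{Re}s=\frac34$ now give $S(f,g)\ll Q^{O(1)}D^{3/4}$. Since $|\HH|\ll Q\LL$, these $g$ contribute $O(D)$ in total if $A$ is large enough.
\end{proof}

To reach shorter sums we multiply linear forms in $\nu_f$ together.

\begin{lemma}\label{lem:product}
Let $(\alpha_d)_{d\le D}$ and $(\alpha'_d)_{d\le D'}$ be complex numbers. There are numbers $(\beta_n)_{n\le DD'}$ with $\|\beta\|\ll_\epsilon(DD')^\epsilon\|\alpha\|\|\alpha'\|$ such that, for every $f\in\HH$,
\[
\Big(\sum_d\alpha_d\nu_f(d)\Big)\Big(\sum_{d'}\alpha'_{d'}\nu_f(d')\Big)=\sum_n\beta_n\nu_f(n).
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\alpha'$ are supported on integers coprime to $q$. In \eqref{eq:hecke} write $\ell=j^2h$ with $h$ square-free. Then $\ell\mid(d,d')^2$ if and only if $d=jhu$ and $d'=jhu'$ for some integers $u,u'$, and in that case $dd'/\ell=huu'$. So we may take
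\[
\beta_n=\sum_{huu'=n}\mu(h)^2\sum_j\alpha_{jhu}\alpha'_{jhu'}.
\]
Two applications of the Cauchy--Schwarz inequality give
\[
|\beta_n|^2\le\tau(n)^2\sum_{huu'=n}\Big(\sum_j|\alpha_{jhu}|^2\Big)\Big(\sum_j|\alpha'_{jhu'}|^2\Big).
\]
Summing over $n$, we find that
\[
\|\beta\|^2\le\max_{n\le DD'}\tau(n)^2\sum_{j,h,u}|\alpha_{jhu}|^2\sum_{j,h,u'}|\alpha'_{jhu'}|^2,
\]
and the lemma follows from the divisor bound.
\end{proof}

\begin{lemma}\label{lem:sieve}
For all $D\ge Q^{1/2}$ we have $\Delta(D)\ll Q^{1-1/(4A)}D(\log D)^8$.
\end{lemma}

\begin{proof}
For $D\ge Q^A$ this follows from Lemma \ref{lem:long}. Otherwise put $r=2A$, so that $Q^A\le D^r\le Q^{2A^2}$. Applying Lemma \ref{lem:product} $r-1$ times and then Lemma \ref{lem:long}, we obtain
\[
\sum_{f\in\HH^*}\Big|\sum_{d\le D}\alpha_d\nu_f(d)\Big|^{2r}\ll_\epsilon Q^\epsilon D^r\|\alpha\|^{2r}.
\]
H\"older's inequality and the bound $|\HH|\ll Q\LL$ then give $\Delta(D)\ll_\epsilon Q^{1-1/r+\epsilon}D$.
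\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Write $m=ab$ with $a\mid q^\infty$ and $(b,q)=1$. By \eqref{eq:rankin}, the integers $m\le M$ with $a>Q^{1/8}$ contribute $O(MQ^{-1/20})$. For $a\le Q^{1/8}$ put
\[
B_a(d)=\sum_{f\in\HH^*}w_f(a)\nu_f(d)-\one\{d=1\}.
\]
By \eqref{eq:spectral} and \eqref{eq:hecke} we have $Z^*(ab)-1=\sum_{d\mid b}B_a(d)$. So the remaining $m$ contribute at most
\begin{equation}\label{eq:Bsum}
M\sum_{a\mid q^\infty,\ a\le Q^{1/8}}\frac1a\sum_{d\le M}\frac{|B_a(d)|}d.
\end{equation}

First let $d\le Q^{1/2}$ be coprime to $q$. M\"obius inversion and Lemma \ref{lem:weights}(i) give
\[
\sum_{f\in\HH}w_f(a)\nu_f(d)=\sum_{\ell\mid d}\mu(d/\ell)Z(a\ell)=\one\{d=1\}+O\big(\tau(d)Q^{-3/4}\big).
\]
By Lemmas \ref{lem:family}(ii) and \ref{lem:weights}(ii), the CM forms contribute $O_\epsilon(aQ^{-1/2+\epsilon})$ to the left side. Hence $B_a(d)\ll_\epsilon aQ^{-1/2+\epsilon}$.

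Next let $D\ge Q^{1/2}$. Lemmas \ref{lem:family}(i) and \ref{lem:weights}(ii) give $\sum_{f\in\HH^*}w_f(a)^2\ll a^2\LL^5/Q$. So, by the Cauchy--Schwarz inequality and Lemma \ref{lem:sieve},
\[
\sum_{D<d\le2D}\frac{|B_a(d)|}d\ll\Big(\frac{\Delta(2D)}D\cdot\frac{a^2\LL^5}Q\Big)^{1/2}\ll a\LL^3Q^{-1/(8A)}(\log D)^4.
\]
There are $O(\log2M)$ dyadic ranges, and $O_\epsilon(Q^\epsilon)$ values of $a$ by \eqref{eq:rankin}. Thus \eqref{eq:Bsum} is $O_\epsilon(MQ^{-1/(8A)+\epsilon}(\log2M)^5)$, and we may take $\delta_0=1/(9A)$.
\end{proof}

\section{Large Indices: Proof of Proposition \ref{prop:transfer}}\label{sec:large}

In this section $H$ satisfies \eqref{eq:H}, $M\ge\exp(H^2)$, and $m$ is a uniformly random integer in $[1,M]$. We factor
\[
m=anb,
\]
where the prime factors of $a$, $n$ and $b$ lie in $[2,y]$, $(y,z]$ and $(z,\infty)$ respectively. We will show that $a$ supplies a flat vector, that $n$ supplies the products $X_f$, and that $b$ has little effect.

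Let $(\xi_p)_{p\le z}$ be independent random variables with $\PP(\xi_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. Put $\mathbf a=\prod_{p\le y}p^{\xi_p}$ and $\mathbf n=\prod_{y<p\le z}p^{\xi_p}$. The following is a form of the Kubilius model.

\begin{lemma}\label{lem:kubilius}
The laws of $an$ and $\mathbf{an}$ differ by $O(Q^{-1/4})$ in total variation, and $\PP(an>\sqrt M)\ll Q^{-1/4}$.
\end{lemma}

\begin{proof}
Let $x\ge\sqrt M$. We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $M^{1/4}=z^{\LL/4}$. This gives
\begin{equation}\label{eq:rough}
\#\{b\le x:b\text{ is $z$-rough}\}=\big(1+O(Q^{-1/4})\big)\,x\prod_{p\le z}\Big(1-\frac1p\Big).
\end{equation}
Hence $\PP(an=\ell)=(1+O(Q^{-1/4}))\PP(\mathbf{an}=\ell)$ for every $z$-smooth $\ell\le\sqrt M$. With $\alpha=1/\log z$, we also have
\[
\PP(\mathbf{an}>\sqrt M)\le M^{-\alpha/2}\prod_{p\le z}\frac{1-p^{-1}}{1-p^{\alpha-1}}\ll Q^{-1/2}.
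\]
Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:flat}
The vector $(W_f(\mathbf a))_{f\in\FF}$ is flat with probability $1-O(H^{-1/2})$.
\end{lemma}

\begin{proof}
Since $\EE\log\mathbf a\ll H$, we have $\PP(\mathbf a>\exp(H^2))\ll1/H$. Also $\PP(\mathbf a=\ell)\le1/\ell$ for every $\ell$, so \eqref{eq:logavg} gives $\EE|Z^*(\mathbf a)-1|_*\ll1/H$. By Markov's inequality, the first condition in \eqref{eq:flat} fails with probability $O(H^{-1/2})$.

For the second condition, write $\mathbf a=a_0a_1$ with $a_0\mid q^\infty$ and $(a_1,q)=1$. As $\omega(q)\ll\LL$, we have
\[
\EE a_0^{1/5}\le\prod_{p\mid q}(1-p^{-4/5})^{-1}\le\exp(O(\LL^{1/5}))\le H,\qquad
\EE\tau(a_1)\le\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ll H.
\]
So with probability $1-O(1/H)$ we have $a_0\le H^{10}$ and $\tau(a_1)\le H^2$. On this event, Lemma \ref{lem:weights}(ii) and Deligne's bound give $w_f(\mathbf a)\ll H^{14}\LL^2d_f/Q$ for all $f\in\HH^*$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:family},
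\[
\sum_{f\in\FF}W_f(\mathbf a)^2\le2^{t+2}\sum_{f\in\HH^*}w_f(\mathbf a)^2\ll\frac{H^{28}\LL^5}N.
\]
The left side is therefore at most $H^{31}/N$.
\end{proof}

\begin{lemma}\label{lem:bigprimes}
Let $\sqrt M\le x\le M$, and let $\EE_b$ denote the average over the $z$-rough integers $b\le x$. Then $\EE_b|\lambda_f(b)|^2\ll1$ for $f\in\FF$. Moreover, for any numbers $u_f\ge0$,
\[
\EE_b\Big(\sum_{f\in\FF}u_f\big(|\lambda_f(b)|^2-1\big)\Big)^2\ll\LL^{17}\Big(H^{-1/5}\Big(\sum_fu_f\Big)^2+\sum_fu_f^2\Big).
\]
\end{lemma}

\begin{proof}
All integers in this proof are $z$-rough. Let $F$ be $|\lambda_f|^2$ or $|\lambda_f\lambda_g|^2$, where $f,g\in\FF$ are distinct. Write $F(b)=\sum_{d\mid b}h(d)$. Then $h$ is multiplicative, $h(p)=F(p)-1$, and $|h(p^j)|\le(j+1)^4$. Separating the largest prime factor of each divisor other than $1$, we get
\begin{equation}\label{eq:largest}
\sum_{b\le x}(F(b)-1)=\sum_{\ell d\le x}h(d)\sum_{\substack{p^j\le x/(\ell d)\\p>\max(z,P^+(d))}}h(p^j),
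\end{equation}
where $j\ge1$ and $P^+(d)$ is the largest prime factor of $d$, with $P^+(1)=1$.

Since $\MM(Y)=1$, Lemma \ref{lem:ST} shows that the terms of the inner sum with $j=1$ contribute $O(x(\ell d)^{-1}(\log z)^{-6/5})$. Those with $j\ge2$ contribute $O(x/(\ell dz))$. By Mertens' theorem,
\[
\sum_{\ell,d\le M}\frac{|h(d)|}{\ell d}\le\prod_{z<p\le M}\Big(1+\frac{17}p+O(p^{-2})\Big)\ll\LL^{17}.
\]
The number of $b\le x$ is $\asymp x/\log z$ by \eqref{eq:rough}, and $\log z\ge H$. Therefore
\[
\EE_bF(b)=1+O(\LL^{17}H^{-1/5}).
\]
For $F=|\lambda_f|^4$ we use \eqref{eq:largest} again, now with the trivial bound $O(x/(\ell d\log z))$ for the inner sum. This gives $\EE_b|\lambda_f(b)|^4\ll\LL^{17}$. The lemma follows on expanding the square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
By Lemma \ref{lem:weights}(iii) we may replace $Z$ by $Z^*$. For $f\in\FF$ put
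\[
u_f=W_f(a)|\lambda_f(n)|^2\one\{|\lambda_f(n)|^2\le T\},\qquad v_f=W_f(a)|\lambda_f(n)|^2-u_f.
\]
Then $Z^*(m)=\sum_f(u_f+v_f)|\lambda_f(b)|^2$ by \eqref{eq:Zstar}, and $\omega_{y,z}(m)=\omega(n)$. Condition on a value of $an$ not exceeding $\sqrt M$. Then $b$ is uniform among the $z$-rough integers up to $M/(an)$. Lemma \ref{lem:bigprimes} and the Cauchy--Schwarz inequality give $\EE_b|Z^*(m)-\Psi(\omega(n))|_*\ll G(a,n)$, where
\[
G(a,n)=\Big|\sum_fu_f-\Psi(\omega(n))\Big|_*+\Big|\sum_fv_f\Big|_*+\Big|\LL^9H^{-1/10}\sum_fu_f+\LL^9\Big(\sum_fu_f^2\Big)^{1/2}\Big|_*.
\]
As $G\le3$, Lemma \ref{lem:kubilius} now shows that
\[
\EE\big|Z^*(m)-\Psi(\omega_{y,z}(m))\big|_*\ll\EE\,G(\mathbf a,\mathbf n)+Q^{-1/4}.
\]

The multiplicities of the primes $p\in(y,z]$ in the list $p_1,\dots,p_R$ are independent Poisson variables with means $1/p$. Each differs in law from $\xi_p$ by $O(p^{-2})$ in total variation, and exceeds $1$ with probability $O(p^{-2})$. We can therefore couple the variables, independently of $\mathbf a$, so that with probability $1-O(1/y)$ the integer $\mathbf n$ is square-free and equal to $p_1\cdots p_R$. On this event $\omega(\mathbf n)=R$, and $|\lambda_f(\mathbf n)|^2=X_f$ for all $f\in\FF$.

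Finally, condition on $\mathbf a$ and put $c_f=W_f(\mathbf a)$. By Lemma \ref{lem:flat} we may assume that $c$ is flat, at a cost of $O(H^{-1/2})$. The first two terms of $G$ become $|U-\Psi(R)|_*+|V|_*$. By \eqref{eq:diagonal}, the third has expectation $\ll\LL^9H^{-1/10}\ll H^{-1/20}$.
\end{proof}

\section{The Random Model: Proof of Proposition \ref{prop:model}}\label{sec:model}

Fix a flat vector $c$. Away from the transition it is enough to use moments of $X_f$ of order close to $1$.

\begin{proof}[Proof of Proposition \ref{prop:model}, parts (i) and (ii)]
By \eqref{eq:phi}, there is an absolute constant $C\ge1$ such that
\[
|\phi(1+s)-1-s/2|\le Cs^2\qquad\text{for }|s|\le\tfrac12.
\]
We take $s=\epsilon/(48C)$.

In part (i), \eqref{eq:params} gives $\Lambda\le(2-\epsilon)\LL$. Since $32\kappa<1/8$, it also gives $\log T\ge(1-\epsilon/4)\LL$. By \eqref{eq:moments},
\[
\EE V\le T^{-s}\sum_fc_f\,\EE X_f^{1+s}\ll Q^{-s(1-\epsilon/4)+(2-\epsilon)(s/2+Cs^2)}\le Q^{-s\epsilon/5}.
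\]
To bound $\EE U^2$, we drop the truncation in the terms with $f\ne g$ and apply \eqref{eq:moments}, and we use \eqref{eq:diagonal} for the terms with $f=g$. This gives $\EE U^2\le1+O(H^{-1/5})$. Also $\EE U=1-\EE V+O(H^{-1/5})$ by \eqref{eq:diagonal}. Hence
\[
\EE(U-1)^2\ll H^{-1/5}+\EE V\ll Q^{-\kappa\epsilon/5}+Q^{-s\epsilon/5},
\]
and part (i) follows.

In part (ii) we have $\Lambda\ge(2+\epsilon/2)\LL$. H\"older's inequality gives $\sum_fc_f^{1-s}\ll|\FF|^s\le Q^{s(1+\epsilon/8)}$. For $x\ge0$ the function $x^{1-s}$ is subadditive and dominates $|x|_*$. So by \eqref{eq:moments},
\[
\EE|U+V|_*\le\sum_fc_f^{1-s}\,\EE X_f^{1-s}\ll Q^{s(1+\epsilon/8)-(2+\epsilon/2)(s/2-Cs^2)}\le Q^{-s\epsilon/16}.\qedhere
\]
\end{proof}

For the rest of the section let $H=\exp(\LL^{1/4})$ and $Q\le\log M\le Q^3$, so that $\Lambda\asymp\LL$. Write $\EE_r$ for the expectation conditional on $R=r$, and for $B>0$ put
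\[
\Theta_r(B)=\Phi\Big(\frac{\log B-r/2}{\sigma\sqrt r}\Big).
\]

\begin{lemma}\label{lem:clt}
Let $\Lambda/2\le r\le2\Lambda$, and let $f,g\in\FF$ be distinct. Uniformly for $B>0$,
\begin{align*}
\EE_r\big(X_f\one\{X_f\le B\}\big)&=\Theta_r(B)+O(\LL^{-1/2}),\\
\EE_r\big(X_fX_g\one\{X_f\le B,\ X_g\le B\}\big)&=\Theta_r(B)^2+O(\LL^{-1/2}).
\end{align*}
In particular $\EE_rX_f\ll1$.
\end{lemma}

\begin{proof}
We prove the second formula; the first is the same argument in one dimension. By Lemma \ref{lem:ST},
\[
\beta:=\EE\,Y_f(p_1)Y_g(p_1)=1+O(H^{-1/5}/\Lambda),
\]
so $\beta^r=1+O(H^{-1/5})$. Let $\PP^*$ be the law under which $p_1,\dots,p_r$ are independent and each equals $p\in(y,z]$ with probability $Y_f(p)Y_g(p)/(\beta p\Lambda)$. The expectation in question is
\[
\beta^r\,\PP^*\Big(\sum_{i\le r}\mathbf v_i\in(-\infty,\log B]^2\Big),\qquad\mathbf v_i=\big(\log Y_f(p_i),\log Y_g(p_i)\big).
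\]
Apply Lemma \ref{lem:ST} to the functions $Y$, $Y\log Y$ and $Y\log^2Y$, and use \eqref{eq:phi}. This shows that, under $\PP^*$, the vector $\mathbf v_i$ has mean $(\frac12,\frac12)+O(H^{-1/5})$ and covariance matrix $\sigma^2I+O(H^{-1/5})$. Its third absolute moment is $O(1)$, because $Y|\log Y|^3$ is bounded on $[0,4]$.

By the Berry--Esseen theorem for convex sets \cite{Be}, the probability above changes by $O(r^{-1/2})$ if $\sum_i\mathbf v_i$ is replaced by a Gaussian vector with the same mean and covariance. After we subtract $(r/2,r/2)$ and divide by $\sigma\sqrt r$, this Gaussian has mean $O(\sqrt rH^{-1/5})$ and covariance $I+O(H^{-1/5})$. Its law is thus within $O(\sqrt rH^{-1/5})$ of the standard Gaussian law in total variation. Since $r\asymp\LL$, all the errors are $O(\LL^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}, part (iii)]
By Chebyshev's inequality, $R\in[\Lambda/2,2\Lambda]$ with probability $1-O(1/\LL)$. Fix $r$ in this interval. Lemma \ref{lem:clt} and \eqref{eq:flat} give
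\[
\EE_rU=\Theta_r(T)+O(\LL^{-1/2}),\qquad\EE_rU^2\le\Theta_r(T)^2+O(\LL^{-1/2})+T\sum_fc_f^2\,\EE_rX_f.
\]
The last term is $O(1/H)$. Hence $\EE_r(U-\Theta_r(T))^2\ll\LL^{-1/2}$, and so
\begin{equation}\label{eq:U}
\EE_r|U-\Theta_r(T)|\ll\LL^{-1/4}.
\end{equation}

Next we bound $V$. By Markov's inequality, the conditional probability that some $X_f$ exceeds $NH$ is $\ll|\FF|/(NH)\ll\LL/H$. Therefore, by Lemma \ref{lem:clt},
\begin{equation}\label{eq:V}
\EE_r|V|_*\ll\frac\LL H+\Theta_r(NH)-\Theta_r(T)+\LL^{-1/2}\ll\frac{\log H}{\sqrt\LL}=\LL^{-1/4}.
\end{equation}

It remains to compare $\Theta_r(T)$ with $\Psi_N(r)$. As in \eqref{eq:V}, we have $\Theta_r(T)=\Theta_r(N)+O(\LL^{-1/4})$. Put
\[
x=\frac{2\log N-r}{2\sigma\sqrt{2\log N}},\qquad\theta=\sqrt{\frac{2\log N}r},
\]
so that $\Psi_N(r)=\Phi(x)$ and $\Theta_r(N)=\Phi(\theta x)$. Here $\theta\asymp1$ and $\theta-1\ll|x|\LL^{-1/2}$. By the mean value theorem,
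\[
|\Phi(\theta x)-\Phi(x)|\ll\LL^{-1/2}x^2\exp\big(-\min(1,\theta^2)x^2/2\big)\ll\LL^{-1/2}.
\]
Thus $\Theta_r(T)=\Psi_N(r)+O(\LL^{-1/4})$. Combining this with \eqref{eq:U} and \eqref{eq:V}, and averaging over $r$, completes the proof.
\end{proof}

\end{document}
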